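\documentclass[onecolumn,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\newcommand{\ket}[1]{\vert #1 \rangle}
\newcommand{\bra}[1]{\langle #1 \vert}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Entanglement generated by two-qubit gates from orthonormal product states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A perfect entangler maps at least one product state to a maximally entangled state. Two orthogonal product states with this property have been constructed only for gates on finitely many planes of the Weyl chamber. We show that such a pair exists for every two-qubit perfect entangler and give it in closed form. The largest number of orthonormal product states that a perfect entangler can maximally entangle is four for special perfect entanglers and exactly two for all the others, for which we find every pair. More generally, for an arbitrary two-qubit gate, we determine all the concurrences that can be generated simultaneously from an orthonormal product basis. Their sum ranges exactly from the difference to the sum of the two diagonals in the Argand diagram of the gate. The largest concurrence that can be reached on each of two orthonormal product states equals the single-state optimum, and for three or four states it is $\sin c_1\cos c_3$ in Cartan co-ordinates. These results follow from an interlacing relation between the Cartan co-ordinates and two angles that describe the gate when one input is fixed. Finally, every perfect entangler of a bipartite system admits an orthonormal pair if and only if one of the subsystems is a qubit.
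\end{abstract}

\maketitle

\section{Introduction}

Entangling two-qubit gates are basic components of quantum circuits, and their ability to entangle has been described in several ways. Their local invariants were found in~\cite{Makhlin}, and their local equivalence classes were identified with the points of the Weyl chamber in~\cite{Zhang}. The average entanglement generated from product states was studied in~\cite{Zanardi}, and the maximum was calculated in~\cite{Kraus}. Gates that can produce a maximally entangled state from a product state are called perfect entanglers. A Haar random gate is a perfect entangler with probability close to $0.85$~\cite{Musz}.

Less is known about the action of a gate on several orthogonal product states, which is the relevant question when classical data are to be encoded in distinguishable entangled states. Rezakhani showed that a whole product basis can be maximally entangled only by the gates on one line of the Weyl chamber, the special perfect entanglers (SPEs), and observed that $\sqrt{\textnormal{SWAP}}$ maximally entangles an orthonormal pair~\cite{Rezakhani}. Selvan and Balakrishnan studied such pairs using the Argand diagram of the squared eigenvalues of the nonlocal part. They obtained a pair whenever a chord of the diagram passes through the zero~\cite{SelvanSPE}. In~\cite{Selvan}, which is the starting point of this work, they located these gates on five planes and also constructed pairs on three faces of the chamber. For the three remaining tetrahedral regions they gave sufficient conditions, which hold on the planes $c_3=0$ and $c_1=\pi/2$. As we check in section IV, all these gates together form a set of zero volume. The diagram has since been applied to gate synthesis~\cite{SelvanB} and to the measurement of nonlocal characteristics~\cite{SelvanExp}, but to our knowledge the existence of a pair for a general perfect entangler has remained open.

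In this paper, we prove that no condition is needed. Every product state that is maximally entangled by a two-qubit gate has an orthogonal product state with the same property. We write down a pair for every perfect entangler. For those that are not SPEs, we list all the pairs and show that a third state can never be added. We then solve the quantitative problem on the whole Weyl chamber, by finding all the concurrences that a given gate can generate from an orthonormal product basis. The extreme values of their sum are given by the diagonals of the Argand diagram. We also determine the dimensions in which the existence of a pair persists.

Our method is to fix the state of one input qubit. The gate then becomes an isometry from one qubit to two, and such isometries are known to have a normal form with two angles~\cite{Niu,Wolf}. The closest earlier calculation is that of Karumanchi \emph{et al.}~\cite{Karumanchi}, who determined when the channel obtained in this way is degradable or anti-degradable. Here we obtain both angles that govern the output concurrence from the eigenvalues of a real $2\times2$ matrix, and find their exact range.

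Section II fixes the notation. The two angles are derived in section III. They are applied to maximally entangled outputs in section IV and to general outputs in section V. Higher dimensions are treated in section VI, and section VII concludes the paper.

\section{Nonlocal part, Argand diagram and product bases}

Up to a phase, a two-qubit gate has the form $U=L_1U_dL_2$, where $L_1$ and $L_2$ are products of single-qubit gates and~\cite{Kraus,Zhang}
\begin{equation}\label{Ud}
U_d=\exp\Big[\frac{i}{2}\sum_{j=1}^3c_j\,\sigma_j\otimes\sigma_j\Big],\qquad \frac{\pi}{2}\geq c_1\geq c_2\geq\vert c_3\vert .
\end{equation}
Local gates preserve orthogonality and entanglement, so it is enough to study $U_d$. Input states for $U$ are obtained from those for $U_d$ by applying $L_2^\dagger$.

The squared eigenvalues of $U_d$ are $e^{ih_1},\dots,e^{ih_4}$, with
\begin{equation}
h_1=c_1-c_2+c_3,\quad h_2=c_1+c_2-c_3,\quad h_3=-c_1-c_2-c_3,\quad h_4=-c_1+c_2+c_3 .
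\end{equation}
These four points and the six chords joining them form the Argand diagram~\cite{Selvan}. Since $h_3\leq h_4\leq h_1\leq h_2\leq h_3+2\pi$, the diagonals of the (possibly degenerate) quadrilateral have lengths
\begin{equation}\label{diag}
L_{13}=\vert e^{ih_1}-e^{ih_3}\vert=2\sin(c_1+c_3),\qquad L_{24}=\vert e^{ih_2}-e^{ih_4}\vert=2\sin(c_1-c_3).
\end{equation}

Unless stated otherwise, $(j,k,l)$ is a cyclic permutation of $(1,2,3)$. We put
\begin{equation}\label{sq}
s_j=\sin^2c_j,\qquad q_l=s_j+s_k-1=-\cos(c_j+c_k)\cos(c_j-c_k),
\end{equation}
so that $s_1\geq s_2\geq s_3$ and $q_1\leq q_2\leq q_3$. The six chords subtend the angles $2\vert c_j\pm c_k\vert$. Hence some chord passes through the zero exactly when $q_1q_2q_3=0$. The condition for a perfect entangler~\cite{Kraus,Zhang} is
\begin{equation}\label{PE}
c_2+\vert c_3\vert\leq\frac{\pi}{2}\leq c_1+c_2,\qquad\textnormal{that is,}\qquad q_1\leq0\leq q_3 .
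\end{equation}
The SPEs are the gates with $c_1=\pi/2$ and $c_3=0$~\cite{Rezakhani}.

We measure the entanglement of a pure two-qubit state by its concurrence~\cite{Wootters},
\begin{equation}
C(\psi)=\vert\psi^T(\sigma_2\otimes\sigma_2)\psi\vert ,
\end{equation}
which is $0$ exactly for product states and $1$ exactly for maximally entangled states.

We also need the familiar form of two-qubit product bases. Two product states are orthogonal only if they are orthogonal on at least one qubit. Three orthonormal product states form three pairs, so two of these pairs are orthogonal on the same qubit, say the first. These two pairs share a state, which we call $\ket{a^\perp}\ket{b'}$. The other two states then have the first factor $\ket{a}$, and so they are orthogonal on the second qubit. Thus, up to order, phases and exchange of the qubits, any three or four orthonormal product states are the first three or all four of
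\begin{equation}\label{basis}
\ket{a}\ket{b},\qquad\ket{a}\ket{b^\perp},\qquad\ket{a^\perp}\ket{b'},\qquad\ket{a^\perp}\ket{b'^{\perp}} .
\end{equation}
Exchanging the qubits does not affect the output concurrences, because $U_d$ commutes with SWAP.

\section{Entanglement generated with one input qubit fixed}

In this section, we fix the first input $\ket{a}$, with Bloch vector $\bm n$, and find the output concurrence as a function of the second input $\ket{b}$.

\subsection{Concurrence as a quadratic form}

The matrix $U_d$ is symmetric and commutes with $\sigma_2\otimes\sigma_2$. Therefore $C(U_d\psi)=\vert\psi^T(\sigma_2\otimes\sigma_2)U_d^2\psi\vert$. Multiplying the three factors $\cos c_j+i\sin c_j\,\sigma_j\otimes\sigma_j$ gives
\begin{equation}
U_d^2=\lambda_0I+\sum_{j=1}^3\lambda_j\,\sigma_j\otimes\sigma_j,\qquad
\lambda_j=\cos c_j\sin c_k\sin c_l+i\sin c_j\cos c_k\cos c_l .
\end{equation}
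The value of $\lambda_0$ is not needed. Expanding real and imaginary parts, we get
\begin{align}
\vert\lambda_j\vert^2+\vert\lambda_k\vert^2&=s_j+s_k-2s_js_k,\label{id1}\\
\lambda_j^2&=\kappa-s_j,\label{id2}\\
4\bar\lambda_j\lambda_k&=\sin2c_j\sin2c_k+i\sin2c_l\,(\cos2c_j-\cos2c_k),\label{id3}
\end{align}
where $\kappa=s_1s_2+s_2s_3+s_3s_1-2s_1s_2s_3+\frac{i}{4}\sin2c_1\sin2c_2\sin2c_3$ does not depend on $j$.

The unit row vector $a^T\sigma_2$ annihilates $\ket{a}$, so we may take it as $\bra{a^\perp}$. Let $\alpha_j=\bra{a^\perp}\sigma_j\ket{a}$. Using $\ket{a^\perp}\bra{a^\perp}=I-\ket{a}\bra{a}$, we find
\begin{equation}\label{alpha}
\vert\alpha_j\vert^2=1-n_j^2,\qquad\bar\alpha_j\alpha_k=in_l-n_jn_k .
\end{equation}
For $\ket{a}=\ket{0}$, the vector $\bm\alpha$ is $(1,i,0)$ up to a phase. By rotation, in general $\bm\alpha=\bm e+i\bm f$, where $\bm e$ and $\bm f$ form a real orthonormal basis of the plane perpendicular to $\bm n$. In particular $\sum_j\alpha_j^2=0$.

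The term with $\lambda_0$ vanishes on product states, and we obtain
\begin{equation}\label{form}
C(U_d\ket{a}\ket{b})=\vert b^TM_a\,b\vert,\qquad M_a=\sigma_2\sum_{j=1}^3w_j\sigma_j,\qquad w_j=\lambda_j\alpha_j .
\end{equation}
The matrix $M_a$ is symmetric and $\det M_a=\sum_jw_j^2$. Moreover, Eqs.~\ref{id3} and~\ref{alpha} give
\begin{equation}\label{MM}
M_a^\dagger M_a=\Vert\bm w\Vert^2I+i(\bar{\bm w}\times\bm w)\cdot\bm\sigma=\Vert\bm w\Vert^2I+\tfrac12\,\bm r(\bm n)\cdot\bm\sigma ,
\end{equation}
where $r_l=-4\,\textnormal{Im}(\bar w_jw_k)$, that is,
\begin{equation}\label{r}
r_l(\bm n)=n_jn_k\sin2c_l\,(\cos2c_j-\cos2c_k)-n_l\sin2c_j\sin2c_k .
\end{equation}

As a special case, let both inputs be eigenstates of $\sigma_l$. For each of them $(\alpha_j,\alpha_k,\alpha_l)$ is $(1,\pm i,0)$ up to a phase, and Eqs.~\ref{id1}, \ref{id3} and~\ref{form} give
\begin{equation}\label{axis}
C=\vert\lambda_j\mp\lambda_k\vert=\vert\sin(c_j\mp c_k)\vert .
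\end{equation}
The upper sign holds for parallel Bloch vectors and the lower sign for antiparallel ones. This is the relation between concurrence and chord length found in~\cite{SelvanSPE}.

\subsection{Two angles interlacing the Cartan co-ordinates}

Let $S=\textnormal{diag}(s_1,s_2,s_3)$. We restrict this quadratic form to the plane perpendicular to $\bm n$,
\begin{equation}\label{Sn}
S_{\bm n}=\begin{pmatrix}\bm e^TS\bm e&\bm e^TS\bm f\\ \bm f^TS\bm e&\bm f^TS\bm f\end{pmatrix},
\end{equation}
and write the eigenvalues of $S_{\bm n}$ as $\sin^2\theta$ and $\sin^2\varphi$, with $\pi/2\geq\theta\geq\varphi\geq0$. The trace of $S_{\bm n}$ is $\tr S-\bm n^TS\bm n$. Its determinant is a cofactor of $S$ in the frame $(\bm e,\bm f,\bm n)$ and so equals $\bm n^T\textnormal{adj}(S)\,\bm n$. Hence
\begin{equation}\label{trdet}
\sin^2\theta+\sin^2\varphi=\sum_ln_l^2(s_j+s_k),\qquad\sin^2\theta\sin^2\varphi=\sum_ln_l^2s_js_k .
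\end{equation}

Let $\mu_+\geq\mu_-$ be the singular values of $M_a$. From Eqs.~\ref{id1}, \ref{alpha} and~\ref{trdet},
\begin{align}
\mu_+^2+\mu_-^2&=2\sum_j\vert\lambda_j\vert^2(1-n_j^2)=2\sum_ln_l^2(s_j+s_k-2s_js_k)\nonumber\\
&=2\sin^2\theta\cos^2\varphi+2\cos^2\theta\sin^2\varphi=\sin^2(\theta+\varphi)+\sin^2(\theta-\varphi).\label{musum}
\end{align}
From Eq.~\ref{id2} and $\sum_j\alpha_j^2=0$, we have $\det M_a=-\bm\alpha^TS\bm\alpha$. Therefore
\begin{equation}\label{muprod}
\mu_+\mu_-=\vert\bm e^TS\bm e-\bm f^TS\bm f+2i\,\bm e^TS\bm f\vert=\sin^2\theta-\sin^2\varphi=\sin(\theta+\varphi)\sin(\theta-\varphi),
\end{equation}
since the modulus is the difference between the eigenvalues of $S_{\bm n}$. As $\sin(\theta+\varphi)\geq\sin(\theta-\varphi)\geq0$, Eqs.~\ref{musum} and~\ref{muprod} imply
\begin{equation}\label{mu}
\mu_\pm=\sin(\theta\pm\varphi).
\end{equation}
By the Takagi factorization~\cite{Horn}, a complex symmetric matrix with singular values $\mu_\pm$ equals $W^T\textnormal{diag}(\mu_+,\mu_-)W$ for some unitary $W$. Let $W_a$ be such a unitary for $M_a$, and write $(z_0,z_1)^T=W_a\,b$. Then
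\begin{equation}\label{normal}
C(U_d\ket{a}\ket{b})=\left\vert z_0^2\sin(\theta+\varphi)+z_1^2\sin(\theta-\varphi)\right\vert .
\end{equation}

Next we find the range of the angles. Cauchy's interlacing theorem~\cite{Horn} gives $s_1\geq\sin^2\theta\geq s_2\geq\sin^2\varphi\geq s_3$, that is,
\begin{equation}\label{interlace}
c_1\geq\theta\geq c_2\geq\varphi\geq\vert c_3\vert .
\end{equation}
The converse is also classical~\cite{Fan}, and it is explicit here. Let $(\theta,\varphi)$ satisfy Eq.~\ref{interlace}. If the $s_j$ are distinct, set
\begin{equation}
n_l^2=\frac{(s_l-\sin^2\theta)(s_l-\sin^2\varphi)}{(s_l-s_j)(s_l-s_k)}\geq0 .
\end{equation}
Lagrange interpolation gives $\sum_ln_l^2(x-s_j)(x-s_k)=(x-\sin^2\theta)(x-\sin^2\varphi)$. Comparing coefficients shows that $\bm n$ is a unit vector satisfying Eq.~\ref{trdet}. If $s_1=s_2$ or $s_2=s_3$, one of the angles must equal $c_2$. We then take $\bm n=(n_1,0,n_3)$, for which the eigenvalues of $S_{\bm n}$ are $s_2$ and $n_3^2s_1+n_1^2s_3$. The latter takes every value in $[s_3,s_1]$.

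Thus, \emph{for every two-qubit gate, the output concurrence has the form of Eq.~\ref{normal}, and $(\theta,\varphi)$ covers exactly the rectangle in Eq.~\ref{interlace} as $\ket{a}$ varies.}

Two consequences will be used repeatedly. First, the maximum of Eq.~\ref{normal} over $\ket{b}$ is $\sin(\theta+\varphi)$. By Eq.~\ref{MM},
\begin{equation}\label{rnorm}
\Vert\bm r(\bm n)\Vert=\mu_+^2-\mu_-^2=\sin2\theta\sin2\varphi .
\end{equation}
When this number is nonzero, the maximum requires $z_1=0$. The maximizing state is then unique. It is the leading eigenvector of $M_a^\dagger M_a$, with Bloch vector $\hat{\bm r}(\bm n)=\bm r(\bm n)/\Vert\bm r(\bm n)\Vert$.

Second, $\bm n$ and $-\bm n$ are perpendicular to the same plane, so \emph{the states $\ket{a}$ and $\ket{a^\perp}$ have the same angles.} With the unitary $V=W_{a^\perp}^\dagger W_a$, this gives
\begin{equation}\label{partner}
C\big(U_d(\ket{a^\perp}\otimes V\ket{b})\big)=C\big(U_d(\ket{a}\otimes\ket{b})\big)\quad\textnormal{for all }\ket{b}.
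\end{equation}

\section{Orthonormal product states that become maximally entangled}

In this section, we consider outputs of concurrence one. We first note the extent of the three sufficient conditions of~\cite{Selvan}. With denominators cleared, they read
\begin{align*}
\sin[2(c_2-c_3)]\sin[2(c_1-c_3)]&=\sin[2(c_2+c_3)]\sin[2(c_1+c_3)],\\
\sin[2(c_1-c_2)]\sin[2(c_1\mp c_3)]&=\sin[2(c_1+c_2)]\sin[2(c_1\pm c_3)].
\end{align*}
By the product-to-sum formula, these are equivalent to $\sin[2(c_1+c_2)]\sin4c_3=0$ and $\sin4c_1\sin[2(c_2\pm c_3)]=0$, respectively. Hence they hold only on finitely many planes.

\subsection{A pair for every perfect entangler}

By Eq.~\ref{normal}, the first input $\ket{a}$ can lead to a maximally entangled output exactly when $\theta+\varphi=\pi/2$, or equivalently $\sin^2\theta+\sin^2\varphi=1$. By Eq.~\ref{trdet}, this is the condition
\begin{equation}\label{cone}
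q_1n_1^2+q_2n_2^2+q_3n_3^2=0 .
\end{equation}
It has a solution on the Bloch sphere exactly when Eq.~\ref{PE} holds, and it is unchanged by $\bm n\rightarrow-\bm n$. Product states with first factors $\ket{a}$ and $\ket{a^\perp}$ are orthogonal whatever their second factors are. Thus, \emph{every perfect entangler transforms a pair of orthonormal product states into maximally entangled states, and any product state that it maximally entangles belongs to such a pair.}

To write down a pair, let $\ket{\bm n}$ denote the qubit state with Bloch vector $\bm n$. We solve Eq.~\ref{cone} by taking
\begin{equation}\label{n}
\bm n=(n_1,0,n_3),\qquad n_1=\sqrt{\frac{q_3}{q_3-q_1}},\qquad n_3=\sqrt{\frac{-q_1}{q_3-q_1}} .
\end{equation}
If $q_1=q_3=0$, any unit vector $(n_1,0,n_3)$ can be used. Since $s_2$ is an eigenvalue of $S_{\bm n}$, the two angles are $c_2$ and $\pi/2-c_2$, and Eq.~\ref{rnorm} gives $\Vert\bm r(\pm\bm n)\Vert=\sin^22c_2$. We substitute $\pm\bm n$ in Eq.~\ref{r} and use $\cos2c_3-\cos2c_1=2(q_3-q_1)$. For $0<c_2<\pi/2$, the resulting pair is
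\begin{equation}\label{pair}
\ket{\Phi_\pm}=\ket{\pm\bm n}\ket{\bm m_\pm},\qquad
\bm m_\pm=\frac{1}{\sin2c_2}\left(\mp n_1\sin2c_3,\;2\sqrt{-q_1q_3},\;\mp n_3\sin2c_1\right).
\end{equation}
The only perfect entanglers with $c_2=0$ or $c_2=\pi/2$ are the CNOT and iSWAP classes. These are SPEs, and by Eq.~\ref{axis} every SPE maximally entangles all four products of eigenstates of $\sigma_2$.

For example, the gate $(\pi/3,\pi/4,\pi/12)$ lies inside the tetrahedral region $c_1\pm c_3<\pi/2$ and violates the condition given for that region in~\cite{Selvan}. For this gate $q_1=-\sqrt3/4$ and $q_3=1/4$, and the pair is given by
\begin{equation}
n_1^2=\frac{\sqrt3-1}{2},\qquad n_3^2=\frac{3-\sqrt3}{2},\qquad\bm m_\pm=\frac12\left(\mp n_1,\;3^{1/4},\;\mp\sqrt3\,n_3\right).
\end{equation}

\subsection{All the pairs and the largest number of states}

Now we consider a perfect entangler that is not an SPE. The equality $\mu_-=1$ would require $(\theta,\varphi)=(\pi/2,0)$, which Eq.~\ref{interlace} allows only for SPEs. Hence $\mu_+=1>\mu_-$ for every solution of Eq.~\ref{cone}, and the second input is determined by the first. The product states that become maximally entangled are therefore exactly the states $\ket{\bm n}\ket{\hat{\bm r}(\bm n)}$ with $\bm n$ satisfying Eq.~\ref{cone}. A pair is orthogonal on the first or on the second qubit. Thus, \emph{the complete list of orthonormal pairs consists of}
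\begin{equation}\label{allpairs}
\big\{\ket{\bm n}\ket{\hat{\bm r}(\bm n)},\;\ket{-\bm n}\ket{\hat{\bm r}(-\bm n)}\big\},\qquad\sum_lq_ln_l^2=0,
\end{equation}
\emph{and their images under SWAP.}

By Eq.~\ref{basis}, any three orthonormal product states include two with a common factor. The uniqueness just proved shows that these two cannot both become maximally entangled. Hence the largest number $N$ of orthonormal product states that a two-qubit gate transforms into maximally entangled states is
\begin{equation}\label{N}
N=\begin{cases}4&\textnormal{for SPEs},\\2&\textnormal{for all other perfect entanglers},\\0&\textnormal{for the remaining gates}.\end{cases}
\end{equation}
The characterization of the case $N=4$ is due to Rezakhani~\cite{Rezakhani}.

\subsection{Pairs that are orthogonal on both qubits}

Although a chord through the zero is not needed for the existence of a pair, it has an exact operational meaning. If $q_l=0$, then one of the two values in Eq.~\ref{axis} equals one. This gives the pair of~\cite{SelvanSPE}, which has the form $\{\ket{a}\ket{b},\ket{a^\perp}\ket{b^\perp}\}$.

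Conversely, suppose that a pair of this form becomes maximally entangled and that $q_1q_2q_3\neq0$. The gate is not an SPE, because SPEs have $q_2=0$. Eqs.~\ref{rnorm} and~\ref{allpairs} then give $\bm r(-\bm n)=-\bm r(\bm n)$. So the quadratic terms in Eq.~\ref{r} vanish, that is,
\begin{equation}\label{quad}
n_jn_k\,(s_j-s_k)\sin2c_l=0
\end{equation}
for every permutation $(j,k,l)$ of $(1,2,3)$. By Eq.~\ref{cone}, there are indices with $n_jn_k\neq0$ and $q_j<0<q_k$. For these indices $s_j-s_k=q_k-q_j\neq0$, so Eq.~\ref{quad} forces $s_l=0$ or $s_l=1$. In the first case $q_k=s_j-1\leq0$, and in the second case $q_j=s_k\geq0$. Both are contradictions.

Thus, \emph{a gate maximally entangles two product states that are orthogonal on both qubits if and only if a chord of its Argand diagram passes through the zero.}

\section{Entanglement of product bases and the diagonals of the Argand diagram}

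In this section, the gate is arbitrary. We find all the values $(x_1,x_2,x_3,x_4)$ taken by the output concurrences of the four states in Eq.~\ref{basis}.

For fixed $\ket{a}$, we need the possible values of $x=\vert b^TM_a\,b\vert$ and $y=\vert(b^\perp)^TM_a\,b^\perp\vert$. This is the $2\times2$ case of a problem solved by Thompson~\cite{Thompson}, and we include the short derivation. By the Takagi factorization, changes of orthonormal basis turn $M_a$ into all the symmetric matrices with singular values $\mu_\pm$. The phases of the basis vectors can be chosen to make the diagonal nonnegative. Hence $x,y\geq0$ are attainable exactly when
$\left(\begin{smallmatrix}x&z\\z&y\end{smallmatrix}\right)$
has singular values $\mu_\pm$ for some complex $z$. This means
\begin{equation}
\vert z\vert^2=\rho\equiv\tfrac12\left(\mu_+^2+\mu_-^2-x^2-y^2\right),\qquad\vert xy-z^2\vert=\mu_+\mu_- .
\end{equation}
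Such a $z$ exists exactly when $\vert xy-\rho\vert\leq\mu_+\mu_-\leq xy+\rho$, and these inequalities already imply $\rho\geq0$. On substituting for $\rho$, they become $\vert x-y\vert\leq\mu_+-\mu_-\leq x+y\leq\mu_++\mu_-$. By Eq.~\ref{mu}, this is
\begin{equation}\label{region}
\vert x-y\vert\;\leq\;2\cos\theta\sin\varphi\;\leq\;x+y\;\leq\;2\sin\theta\cos\varphi .
\end{equation}

The states $\ket{a}$ and $\ket{a^\perp}$ have the same angles, while $\ket{b}$ and $\ket{b'}$ in Eq.~\ref{basis} are independent. Thus, \emph{four nonnegative numbers are the concurrences generated by the gate from some orthonormal product basis if and only if they can be ordered so that $(x_1,x_2)$ and $(x_3,x_4)$ both satisfy Eq.~\ref{region} for a common $(\theta,\varphi)$ in the rectangle of Eq.~\ref{interlace}.} Every orthonormal set of two-qubit product states extends to a product basis, so this describes smaller sets as well.

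On the rectangle, $\sin\theta\cos\varphi$ is largest and $\cos\theta\sin\varphi$ is smallest at the same corner, $(\theta,\varphi)=(c_1,\vert c_3\vert)$. Hence
\begin{equation}\label{pairsum}
2\cos c_1\vert\sin c_3\vert\leq x_1+x_2\leq2\sin c_1\cos c_3 ,
\end{equation}
and the same bounds hold for $x_3+x_4$. Adding them and using Eq.~\ref{diag}, we find that every orthonormal product basis satisfies
\begin{equation}\label{total}
\vert L_{13}-L_{24}\vert\;\leq\;x_1+x_2+x_3+x_4\;\leq\;L_{13}+L_{24}.
\end{equation}
At that corner, Eq.~\ref{region} allows $x_1=x_2=x_3=x_4=x$ whenever
\begin{equation}\label{iso}
\cos c_1\vert\sin c_3\vert\leq x\leq\sin c_1\cos c_3 .
\end{equation}
Thus, \emph{the total concurrence generated from a product basis takes exactly the values between the difference and the sum of the diagonals, and each value is attained with four equally entangled outputs.} In particular, some product basis is mapped to a product basis exactly when the diagonals are equal. This happens on the planes $c_3=0$ and $c_1=\pi/2$, the two planes singled out by the conditions of~\cite{Selvan}.

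We can now determine how much entanglement a gate can generate from each of several orthogonal inputs. For $p=1,\dots,4$, let
\begin{equation}
E_p=\max_{\psi_1,\dots,\psi_p}\;\min_{1\leq i\leq p}C(U\psi_i),
\end{equation}
where the maximum is over orthonormal product states. On the rectangle, $\theta+\varphi$ covers the interval $[c_2+\vert c_3\vert,\,c_1+c_2]$. Maximizing $\sin(\theta+\varphi)$ recovers the value of $E_1$ found by Kraus and Cirac~\cite{Kraus}, and Eq.~\ref{partner} shows that $E_2$ has the same value:
\begin{equation}\label{E2}
E_2=E_1=\begin{cases}\sin(c_1+c_2)&\textnormal{if }c_1+c_2<\pi/2,\\ \sin(c_2+\vert c_3\vert)&\textnormal{if }c_2+\vert c_3\vert>\pi/2,\\1&\textnormal{otherwise}.\end{cases}
\end{equation}
Any three orthonormal product states include the first two states of Eq.~\ref{basis}. So Eq.~\ref{pairsum} gives $E_4\leq E_3\leq\sin c_1\cos c_3$. By Eq.~\ref{iso}, this bound is attained by a whole basis. Therefore
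\begin{equation}\label{E4}
E_3=E_4=\sin c_1\cos c_3=\frac{L_{13}+L_{24}}{4}.
\end{equation}

This quantity equals one only for SPEs, and it equals $1/\sqrt2$ for $\sqrt{\textnormal{iSWAP}}$ $(\pi/4,\pi/4,0)$. Perfect entanglers have $c_1\geq\pi/4\geq\vert c_3\vert$, and hence $E_4\geq1/2$, with equality only for the classes $(\pi/4,\pi/4,\pm\pi/4)$ of $\sqrt{\textnormal{SWAP}}$ and its inverse. The entropy of entanglement is an increasing function of the concurrence~\cite{Wootters}, so Eqs.~\ref{E2} and~\ref{E4} also solve the corresponding max-min problems for the entropy.

\section{Perfect entanglers in higher dimensions}

In this section, we consider gates on $\mathbb{C}^{d_A}\otimes\mathbb{C}^{d_B}$ with $2\leq d_A\leq d_B<\infty$. A pure state is maximally entangled when its reduced state on the first system is $I/d_A$. As before, a perfect entangler is a gate that maps some product state to such a state.

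\subsection{Systems containing a qubit}

Let $d_A=2$, and let $U$ be any gate. For a qubit state $\ket{a}$, let $K_a\subset\mathbb{R}^3$ be the compact set of Bloch vectors of the first system in the states $U\ket{a}\ket{b}$, as $\ket{b}$ ranges over all unit vectors. We show that
\begin{equation}\label{reflect}
K_{a^\perp}=-K_a .
\end{equation}

For a unit vector $\bm t\in\mathbb{R}^3$, consider the $d_B\times d_B$ blocks
\begin{equation}
X=(\bra{\bm t}\otimes I)\,U\,(\ket{a}\otimes I),\qquad Y=(\bra{\bm t}\otimes I)\,U\,(\ket{a^\perp}\otimes I).
\end{equation}
The component along $\bm t$ of the output Bloch vector is $2\Vert Xb\Vert^2-1$ for the input $\ket{a}\ket{b}$, and $2\Vert Yb\Vert^2-1$ for the input $\ket{a^\perp}\ket{b}$. Unitarity gives $XX^\dagger+YY^\dagger=I$. Since the blocks are square, $Y^\dagger Y$ and $I-X^\dagger X$ have the same eigenvalues. Hence
\begin{equation}
\max_{\bm v\in K_{a^\perp}}\bm t\cdot\bm v=2\lambda_{\max}(Y^\dagger Y)-1=1-2\lambda_{\min}(X^\dagger X)=\max_{\bm v\in-K_a}\bm t\cdot\bm v ,
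\end{equation}
where $\lambda_{\max}$ and $\lambda_{\min}$ denote the extreme eigenvalues. This holds for every $\bm t$, so $K_{a^\perp}$ and $-K_a$ have the same convex hull.

Each of these two sets has the form $\{(b^\dagger A_1b,\,b^\dagger A_2b,\,b^\dagger A_3b):\Vert b\Vert=1\}$ for three Hermitian $d_B\times d_B$ matrices. By the theorem of Au-Yeung and Poon~\cite{AuYeung}, every such set is convex when $d_B\geq3$, which proves Eq.~\ref{reflect} in this case. When $d_B=2$, such a set is an affine image of the Bloch sphere. It is the boundary of its convex hull if the hull is three dimensional, and it is the whole hull otherwise. So it is again determined by its convex hull, and Eq.~\ref{reflect} follows.

The length of the Bloch vector fixes the Schmidt coefficients. Hence, for every $\ket{a}\ket{b}$, there is an orthogonal input $\ket{a^\perp}\ket{b'}$ whose output has the same Schmidt coefficients. In particular, \emph{every qubit-qudit perfect entangler maximally entangles a pair of orthonormal product states.}

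\subsection{Systems without a qubit}

Let $\ket{\Phi}=d_A^{-1/2}\sum_{j=0}^{d_A-1}\ket{jj}$, and let $\Pi$ be the projector onto the span of $\ket{00}$ and $\ket{\Phi}$. Let $R$ act on this plane as the rotation through the angle $\arccos(d_A^{-1/2})$ that takes $\ket{00}$ to $\ket{\Phi}$, and as the identity on its orthogonal complement. Then $R$ is a perfect entangler, and
\begin{equation}
\tfrac12(R+R^\dagger)=I-\big(1-d_A^{-1/2}\big)\Pi .
\end{equation}
Suppose that $\ket{\psi}$ is a product state and that $R\ket{\psi}$ is maximally entangled. The overlap of a product state with any pure state is at most the largest Schmidt coefficient of the latter. Therefore
\begin{equation}
d_A^{-1/2}\geq\textnormal{Re}\,\bra{\psi}R\ket{\psi}=1-\big(1-d_A^{-1/2}\big)\Vert\Pi\psi\Vert^2 .
\end{equation}
This forces $\Vert\Pi\psi\Vert=1$, so that $\ket{\psi}=\beta\ket{00}+\gamma\sum_{j=1}^{d_A-1}\ket{jj}$. If $d_A\geq3$, this is a product state only for $\gamma=0$. Hence $\ket{00}$ is the only product state that $R$ maximally entangles. By compactness, the gates that admit a pair form a closed set, so the perfect entanglers sufficiently close to $R$ admit no pair either. If $d_A=2$, the same argument leaves only $\ket{00}$ and $\ket{11}$.

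Thus, \emph{the minimum of $N$ over all perfect entanglers is exactly two when $d_A=2$ and exactly one when $d_A\geq3$.}

\section{Conclusion}

When one input of a two-qubit gate is fixed, the output concurrence is governed by two angles that interlace the Cartan co-ordinates, and orthogonal states of the fixed qubit have the same angles. It follows that every perfect entangler transforms a pair of orthonormal product states into maximally entangled states, so the sufficient conditions of~\cite{Selvan} can be dropped. The pair is given by Eq.~\ref{pair}, and it is a largest such set unless the gate is an SPE. A chord through the zero characterizes the gates for which the pair can be orthogonal on both qubits. For an arbitrary two-qubit gate, Eqs.~\ref{interlace} and~\ref{region} give all the concurrences that can be generated from a product basis, and the range of their sum is fixed by the two diagonals of the Argand diagram. The existence of a pair extends to all qubit-qudit perfect entanglers, and it fails for some perfect entanglers whenever both subsystems have dimension at least three.

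\end{document}
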